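\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ind}{\mathrm{Ind}}
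\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Derived equivalence classes for parabolic category $\cO$]
{Derived equivalence classes of blocks\\ of parabolic category $\cO$ in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blocks of parabolic category $\cO$ for reductive Lie algebras of type $A$ up to derived equivalence. There is no restriction on the parabolic subalgebra or the central character, and the equivalences are not assumed to respect gradings. The complete invariant is an explicit labelled Dynkin diagram. For the proof we show that the Koszul grading of such a block is determined by its derived category, and that the centre of the universal deformation of a Koszul algebra is preserved by gradable derived equivalences.
\end{abstract}

\maketitle

\noindent\textbf{MSC 2020:} 16E35, 17B10, 16S37, 16S80

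\noindent\textbf{Keywords:} parabolic category $\cO$, derived equivalence, Koszul algebra, graded deformation, Spaltenstein variety

\section{Introduction and main results}

Let $\fg$ be a finite dimensional complex reductive Lie algebra. Every block of a parabolic category $\cO$ for $\fg$ is the module category of a quasi-hereditary Koszul algebra, see \cite{Back,BGS,Soergel}. In type $A$, derived equivalences between such blocks were found by Khovanov \cite{Khovanov}, by Chuang and Rouquier \cite{CR}, and in greater generality by Coulembier and Mazorchuk \cite[Theorem~C]{CM}. The latter authors also proved a classification result, \cite[Theorem~B]{CM}. It concerns blocks of the {\em ordinary} category $\cO$ in type $A$, and derived equivalences which are {\em gradable}, that is, compatible with the Koszul gradings. Ordinary blocks were later classified as abelian categories in \cite{Co}.

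In this paper we classify all {\em parabolic} blocks in type $A$ up to {\em arbitrary} derived equivalence. Let $\lambda$ and $\mu$ be partitions of the same integer. For $k\ge 1$, set
\begin{equation}\label{eqvw}
v_k=\sum_i\min(\mu_i,k)-(\lambda_1+\dots+\lambda_k),\qquad w_k=\#\{i\,|\,\mu_i=k\}.
\end{equation}
Let $\Gamma(\lambda,\mu)$ be the graph with vertex set $\{k\,|\,v_k>0\}$, in which consecutive integers are joined by an edge and the vertex $k$ carries the label $(v_k,w_k)$. An isomorphism of such graphs has to preserve edges and labels, but not the integers $k$.

Now let $\cB$ be a block of a parabolic category $\cO$ for a Lie algebra all of whose simple factors are of type $A$. We call $\cB$ a {\em block of type $A$}. Its integral Weyl group is a product $\prod_a S_{N_a}$ of symmetric groups. The stabiliser of the dominant weight and the Weyl group of the Levi factor are conjugate to Young subgroups $\prod_aS_{\lambda^a}$ and $\prod_aS_{\mu^a}$, respectively, for partitions $\lambda^a,\mu^a$ of $N_a$. We define $\Gamma(\cB)$ as the disjoint union of the graphs $\Gamma(\lambda^a,\mu^a)$.

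\begin{mainthm}\label{thmA}
Two blocks $\cB$ and $\cB'$ of type $A$ satisfy $\cD^b(\cB)\cong\cD^b(\cB')$ if and only if the labelled graphs $\Gamma(\cB)$ and $\Gamma(\cB')$ are isomorphic.
\end{mainthm}

The numbers in \eqref{eqvw} are the dimension vectors in the description of Slodowy varieties as Nakajima quiver varieties, see \cite{Maffei}. For Borel subalgebras, Theorem~\ref{thmA} gives the classification of \cite{CM} without the gradability hypothesis. In the parabolic case two new phenomena occur. The conditions of \cite[Theorem~C]{CM} are not necessary, even for a fixed Lie algebra and central character. Moreover, the Hilbert series of the centre, which is the invariant used in \cite{CM}, no longer separates the classes. Examples of both are in Section~\ref{secEx}.

The main work lies in the necessity of the condition in Theorem~\ref{thmA}. Its first step is a derived analogue of the uniqueness of Koszul gradings in \cite[Section~2.5]{BGS}.

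\begin{mainthm}\label{thmB}
Let $A$ be the Koszul algebra of a block of type $A$. Every finite dimensional quadratic algebra which is derived equivalent to $A$ is gradable derived equivalent to~$A$.
\end{mainthm}

The quadratic algebra may, for instance, describe a block of parabolic category $\cO$ for a Lie algebra of any type.

The second step uses the universal graded deformation $\wt A$ of a Koszul algebra $A$, due to Braden, Licata, Phan, Proudfoot and Webster \cite{BLPPW}. It is an algebra over a polynomial ring $S(U_A)$. We call its centre $\cZ(\wt A)$, together with the subspace $U_A$, the {\em deformed centre} of $A$.

\begin{mainthm}\label{thmC}
If two finite dimensional Koszul algebras $A$ and $B$ are gradable derived equivalent, then there is an isomorphism of graded algebras $\cZ(\wt A)\cong\cZ(\wt B)$ which maps $U_A$ onto $U_B$.
\end{mainthm}

In type $A$, the deformed centre is identified in \cite{BLPPW} with the equivariant cohomology of a Spaltenstein variety. Restriction of degree two classes to fixed points, as studied in \cite{GM,BLPPW}, then produces the set of $(0,1)$-matrices with given row and column sums, up to translation and linear changes of coordinates on both sides. We show that this set determines $\Gamma(\cB)$. So the deformed centre is a complete derived invariant as well. We do not obtain a classification outside type $A$.

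Section~\ref{secPrel} collects the results which we quote. Theorem~\ref{thmC} is proved in Section~\ref{secDef}, and Section~\ref{secGrad} gives a general criterion for gradability. In Section~\ref{secConstr} we construct the equivalences required for Theorem~\ref{thmA}. The proofs of Theorems~\ref{thmA} and~\ref{thmB} are completed in Section~\ref{secClass}. Section~\ref{secEx} contains special cases, examples and remaining questions.

\section{Preliminaries}\label{secPrel}

All algebras, categories and functors are $\mC$-linear, and modules over associative algebras are right modules. Gradings are $\mZ$-gradings. Homomorphism spaces between graded objects comprise the maps of all degrees.

\subsection{Gradable derived equivalences}

By a {\em quadratic algebra} we mean a finite dimensional graded algebra $B=T_{B_0}(B_1)/(R)$, where $B_0$ is a product of copies of $\mC$ and $R\subset B_1\otimes_{B_0}B_1$. Koszul algebras are always assumed to be of this form. A Koszul grading is unique up to an automorphism, see \cite[Section~2.5]{BGS}. If $B$ has finite global dimension, then its quiver has no loops, see \cite{Igusa}.

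A {\em graded tilting complex} over a graded algebra $B$ is a bounded complex $T$ of finitely generated graded projective modules, with differential of degree zero, which has two properties. First, $\Hom(T,T[i])=0$ in the homotopy category for $i\ne0$. Second, the degree shifts of $T$ generate the homotopy category of all such complexes as a thick subcategory. In this case $T$ induces an equivalence between the graded derived categories of $\End(T)$ and $B$ which commutes with degree shift, and the natural map $\cZ(B)\to\cZ(\End(T))$ is bijective, see \cite{Rickard1,Keller}.

Two finite dimensional graded algebras $A$ and $B$ are {\em gradable derived equivalent} if $A\cong\End(T)$, as graded algebras, for some such $T$. By the graded form of Rickard's theorem, this is an equivalence relation and is the notion of \cite[Section~3.2]{CM}, see also \cite{CM2}. We will use Rouquier's transfer of gradings, see \cite[Section~3.2]{Rouquier1} and \cite{Rouquier2}.

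\begin{theorem}[Rouquier]\label{transfer}
Let $A$ and $B$ be derived equivalent finite dimensional algebras, with $B$ graded. Then there are a grading on $A$ and a two-sided tilting complex of graded $A$-$B$-bimodules which induces an equivalence of the graded derived categories.
\end{theorem}

For this grading on $A$, the resulting isomorphisms $\HH^i(A)\cong\HH^i(B)$ of Hochschild cohomology, see \cite{Rickard2}, preserve degrees.

\subsection{Parabolic category $\cO$ and $(0,1)$-matrices}\label{ssO}

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ and $\mu=(\mu_1,\dots,\mu_m)$ be sequences of non-negative integers with sum $N$. Consider the parabolic category $\cO$ for $\gl(N)$ with Levi factor $\bigoplus_i\gl(\mu_i)$, and put $\rho=(0,-1,\dots,1-N)$. Let $\cO^\mu_\lambda$ be the summand containing the simple modules $L(\nu)$ for which $\nu+\rho$ has $\lambda_j$ entries equal to $j$, for all $j$. We denote its basic algebra by $A^\mu_\lambda$.

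The entries of such a $\nu+\rho$ strictly decrease along each of the $m$ segments determined by $\mu$. Recording whether $j$ occurs in the $i$-th segment, we label the simple modules by the set
\[
\cM(\lambda,\mu)=\Big\{M\in\{0,1\}^{m\times n}\;\Big|\;\sum_jM_{ij}=\mu_i,\ \ \sum_iM_{ij}=\lambda_j\Big\}.
\]
We always assume that this set is non-empty. If it has one element, then $A^\mu_\lambda=\mC$.

\begin{theorem}\label{quotedO}\hfill
\begin{enumerate}[$($i$)$]
\item\label{qBr} {\rm \cite[Theorem~2]{Brundan}} The algebra $A^\mu_\lambda$ is indecomposable and its centre has dimension $|\cM(\lambda,\mu)|$.
\item\label{qCM} {\rm \cite[Theorem~C]{CM}} Permuting the parts of $\lambda$ and of $\mu$ does not change the derived equivalence class of $A^\mu_\lambda$.
\end{enumerate}
\end{theorem}

By \cite[Theorem~11]{Soergel}, any block of the ordinary category $\cO$ is equivalent to an integral block associated with its integral Weyl group, compatibly with the labelling of simple modules by cosets. If the block meets a parabolic category, then the simple roots of the Levi factor are simple integral roots, and membership of a simple module in the parabolic category depends only on its label. Hence the algebra of a block $\cB$ of type $A$ is $\bigotimes_aA^{\mu^a}_{\lambda^a}$, where $\lambda^a,\mu^a$ are as in the introduction, up to the order of their parts. Tensor products of derived equivalent algebras are derived equivalent, see \cite{Rickard2}.

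\subsection{The universal deformation}\label{ssDef}

Let $U$ be a finite dimensional vector space in degree $2$, with symmetric algebra $S=S(U)$. A {\em graded deformation} over $S$ of a finite dimensional graded algebra $A$ is a graded $S$-algebra $A'$, free of finite rank over $S$, with an isomorphism $A'/UA'\cong A$ of graded algebras.

Let $A=T_{A_0}(A_1)/(R)$ be Koszul, with quadratic dual $A^!$ and primitive idempotents $e_x\in A_0$. Put $U_A=(\cZ(A^!)_2)^\ast$, and let $\psi:R=(A^!_2)^\ast\to U_A$ be the restriction map. Define $\wt A$ as the quotient of $T_{A_0}(A_1)\otimes S(U_A)$ by the relations $r=e_x\psi(r)$, for $r\in e_xRe_y$. The following is \cite[Theorem~4.1 and Remarks~4.2 and~4.4]{BLPPW}, which builds on \cite{BG}.

\begin{theorem}\label{universal}
The algebra $\wt A$ is a graded deformation of $A$. Every graded deformation of $A$ over $S(U)$ is isomorphic to the base change of $\wt A$ along a unique linear map $U_A\to U$. Furthermore, there is a natural isomorphism $U_A^\ast\cong\HH^2(A)_{-2}$.
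\end{theorem}

By construction, the graded automorphisms of $A$ which fix $A_0$ act on $U_A$ and on $\wt A$. We denote by $X_A$ the set of homomorphisms $\cZ(\wt A)\to S(U_A)$ of graded $S(U_A)$-algebras. For $\chi,\chi'\in X_A$, the difference gives a linear map
\begin{equation}\label{eqdiff}
\chi-\chi':\;\cZ(\wt A)_2/U_A\;\longrightarrow\;U_A .
\end{equation}
If $A$ is indecomposable, then the central elements of $A_0\otimes U_A$ are those of $U_A$. In that case $\cZ(\wt A)_2/U_A$ embeds into $\cZ(A)_2$.

\subsection{Spaltenstein varieties}\label{ssSp}

Let $e$ be a nilpotent operator on $\mC^N$ with Jordan blocks of sizes $\mu_1,\dots,\mu_m$. The Spaltenstein variety $Y$ consists of the flags $0=F_0\subset\dots\subset F_n=\mC^N$ with $\dim F_j/F_{j-1}=\lambda_j$ and $eF_j\subset F_{j-1}$. The torus $(\mC^\times)^m$ acts on $Y$ by rescaling the Jordan blocks. Let $\mT$ be its quotient by the largest subtorus which acts trivially. Cohomology is taken with complex coefficients.

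\begin{theorem}\label{quotedSp}\hfill
\begin{enumerate}[$($i$)$]
\item {\rm \cite[Theorem~9.9]{BLPPW}} For $A=A^\mu_\lambda$, there is an isomorphism of graded algebras $\cZ(\wt A)\cong H^\ast_{\mT}(Y)$ which identifies $U_A$ with $\mathrm{Lie}(\mT)^\ast$.
\item {\rm \cite[Section~2]{BO}} The variety $Y$ is connected and has no odd cohomology. The algebra $H^\ast(Y)$ is generated by the Chern classes of the bundles $F_j/F_{j-1}$.
\end{enumerate}
\end{theorem}

\section{The deformed centre as a derived invariant}\label{secDef}

Here we prove Theorem~\ref{thmC}. We need a graded version of Rickard's lifting theorem from \cite{Rickard3}. By {\em reduction} we mean reduction modulo $U$. We repeatedly use that a bounded complex of finitely generated graded free $S$-modules is the direct sum of a contractible complex and a {\em minimal} one, whose differential has zero reduction.

\begin{lemma}\label{lift}
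Let $B'$ be a graded deformation over $S$ of a Koszul algebra $B$. Let $T$ be a bounded complex of finitely generated graded projective $B$-modules with $\Hom(T,T[i])=0$ for $i\neq0$.
\begin{enumerate}[$($i$)$]
\item\label{lift1} Up to isomorphism, there is a unique complex $T'$ of finitely generated graded projective $B'$-modules with reduction $T$.
\item\label{lift2} We have $\Hom(T',T'[i])=0$ for $i\ne0$. The algebra $\End(T')$ is a graded deformation of $\End(T)$, and its formation commutes with base change.
\item\label{lift3} If $T$ is a graded tilting complex, then so is $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of $T$ lift uniquely, since $B'_0=B_0$. Lift the differential to maps $d$ of degree zero. If $d^2\equiv0$ modulo $U^k$, then $d^2$ defines a $2$-cocycle in $\Hom^\bullet(T,T)\otimes S^k(U)$. This is a coboundary, so a correction of $d$ with coefficients in $U^k$ gives $d^2\equiv0$ modulo $U^{k+1}$. Similarly, two differentials which agree modulo $U^k$ differ by a $1$-cocycle, so they agree modulo $U^{k+1}$ after conjugation by an automorphism with trivial reduction. Both procedures terminate for degree reasons. This proves \eqref{lift1}.

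The complex $\Hom^\bullet(T',T')$ consists of graded free $S$-modules, and its reduction has cohomology only in position zero. Its minimal summand is thus concentrated in position zero, which proves \eqref{lift2}.

For \eqref{lift3}, let $\cT$ be the thick subcategory generated by the degree shifts of $T'$. Take a bounded complex $P'$ of finitely generated graded projective $B'$-modules, with reduction $P$. Under the equivalence given by $T$, the complex $P$ corresponds to a bounded complex $Q$ of graded projective $\End(T)$-modules. We show that $P'\in\cT$ by induction on the number of non-zero terms of $Q$. If $Q=0$, then $P$ is contractible, and so is $P'$ by Nakayama's lemma.

Otherwise, let $Q^i$ be the last non-zero term. The inclusion $Q^i[-i]\to Q$ corresponds to a morphism $f:T_0[-i]\to P$, where $T_0$ is a summand of a sum of degree shifts of~$T$. By \eqref{lift1}, the lift $T_0'$ of $T_0$ lies in $\cT$. The reduction of $\Hom^\bullet(T'_0,P')$ has no cohomology above position $i$, so its minimal summand vanishes there. Hence $f$ lifts to $f':T_0'[-i]\to P'$. The reduction of the cone of $f'$ corresponds to $Q$ with the term $Q^i$ removed. By induction this cone lies in $\cT$, and therefore so does $P'$.
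\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take a graded tilting complex $T$ over $B$ with $\End(T)\cong A$, and lift it to $\wt T$ over $\wt B$. By Lemma~\ref{lift} and Theorem~\ref{universal}, there is a linear map $\varphi:U_A\to U_B$ such that
\[
\End(\wt T)\;\cong\;\wt A\otimes_{S(U_A)}S(U_B).
\]
We claim that $\varphi$ is surjective. Let $u\in U_B^\ast$ vanish on its image, and view $u$ as a graded homomorphism $S(U_B)\to\mC[t]$, with $t$ in degree $2$. Base change gives a deformation $B_u$ of $B$ and a graded tilting complex over $B_u$ with endomorphism algebra $A\otimes\mC[t]$. Under the resulting $\mC[t]$-linear equivalence, $B_u$ corresponds to a graded tilting complex $Q'$ over $A\otimes\mC[t]$ with $\End(Q')\cong B_u$.

Since $B_u$ is free over $\mC[t]$, the reduction $Q$ of $Q'$ satisfies $\Hom(Q,Q[i])=0$ for $i\ne0$. The uniqueness in Lemma~\ref{lift}\eqref{lift1} gives $Q'\cong Q\otimes\mC[t]$. Hence $B_u\cong\End(Q)\otimes\mC[t]$ as graded $\mC[t]$-algebras. Using the reduction of this isomorphism to identify $\End(Q)$ with $B$, we see that $B_u$ is the trivial deformation. So $u=0$ by Theorem~\ref{universal}, as claimed.

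Exchanging the roles of $A$ and $B$ shows that $\dim U_A=\dim U_B$. Thus $\varphi$ is bijective and $\End(\wt T)\cong\wt A$. As $\wt T$ is a tilting complex, the natural map $\cZ(\wt B)\to\cZ(\End(\wt T))$ is bijective. It is graded and $S(U_B)$-linear, which proves the theorem.
\end{proof}

\section{A criterion for gradability}\label{secGrad}

\begin{theorem}\label{criterion}
Let $A$ be an indecomposable quasi-hereditary Koszul algebra with $r$ simple modules. Assume that
\begin{enumerate}[$($a$)$]
\item\label{ha} $\dim\cZ(A)=|X_A|=r$;
\item\label{hb} the images of the maps \eqref{eqdiff} span $U_A$.
\end{enumerate}
Then every quadratic algebra $B$ which is derived equivalent to $A$ is gradable derived equivalent to $A$.
\end{theorem}

Throughout this section, $A$ satisfies these assumptions. We put $U=U_A$ and $S=S(U)$, and let $K$ be the field of fractions of $S$.

\begin{lemma}\label{generic}
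The algebra $\wt A_K=\wt A\otimes_SK$ is semisimple.
\end{lemma}

\begin{proof}
Let $e\in A_0$ be a primitive idempotent generating a heredity ideal, so that $eAe=\mC$ and the multiplication $Ae\otimes eA\to A$ is injective. For any graded deformation $A'$ of $A$ over $S$, we then have $eA'e=S$. The map $A'e\otimes_SeA'\to A'$ is a split injection of $S$-modules, since its reduction is injective. Hence $e$ generates a heredity ideal of $A'\otimes_SK$, and $A'/A'eA'$ is a graded deformation of $A/AeA$. By induction, $\wt A_K$ is quasi-hereditary with $r$ simple modules.

By \eqref{ha}, the centre of $\wt A_K$ has $r$ distinct $K$-algebra homomorphisms to $K$. So $\wt A_K$ has at least $r$ blocks. Each block is therefore quasi-hereditary with one simple module, and hence is a simple algebra.
\end{proof}

\begin{lemma}\label{inner}
Every $S$-linear derivation of $\wt A$ is inner.
\end{lemma}

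\begin{proof}
Let $C$ be the cokernel of the map $\ad:\wt A\to\End_S(\wt A)$ of graded free $S$-modules. The reduction of $\ad$ has kernel $\cZ(A)$, of dimension $r$. Over $K$, the kernel is $\cZ(\wt A_K)$, of dimension at least $r$. Hence
\[
\dim_{\mC}C/UC\;\le\;\dim_K C\otimes_SK.
\]
By Nakayama's lemma, $C$ is generated by at most as many elements as its rank, so $C$ is free. By Lemma~\ref{generic}, an $S$-linear derivation becomes inner over $K$. Its class in $C$ is thus torsion, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Transfer the grading of $B$ to $A$ by Theorem~\ref{transfer}. We say {\em weight} for this grading on $A$ and reserve {\em degree} for the Koszul grading. The two gradings are cocharacters of the algebraic group $\mathrm{Aut}(A)$. Maximal tori are conjugate, so after twisting the bimodule complex by an automorphism of $A$ we may assume that they commute. Then $A$ is bigraded, with $A_0$ in weight zero. By Subsection~\ref{ssDef}, the weight grading extends to $U$ and to $\wt A$. We claim that $U$ is concentrated in weight~$2$.

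As $B$ is quadratic, the second term of its minimal projective bimodule resolution is generated in degree $2$. Hence $\HH^2(B)_j=0$ for $j<-2$. All weights of $U^\ast\subset\HH^2(A)$ are therefore at least $-2$, so all weights of $U$ are at most $2$.

On the other hand, $B$ is indecomposable and of finite global dimension, because $A$ is. Thus $\cZ(B)_0=\mC$, and $\cZ(B)_1=0$ since there are no loops. The space $\cZ(A)_2$ consists of nilpotent elements, so all its weights are at least $2$. The same then holds for $\cZ(\wt A)_2/U$. The weight grading defines an action of $\mC^\times$ on the finite set $X_A$, and such an action is trivial. This means that each $\chi\in X_A$ preserves weights. By \eqref{hb}, all weights of $U$ are at least $2$, which proves the claim.

Let $D$ be the derivation of $\wt A$ which multiplies an element of weight $p$ and degree $q$ by $p-q$. By the claim, $D$ is $S$-linear, so $D=\ad(h)$ by Lemma~\ref{inner}. As $D$ preserves degrees, we can take $h=\sum_xc_xe_x\in A_0$. Then $e_xA_qe_y$ has weight $q+c_x-c_y$. Since $A$ is indecomposable, we may add a scalar to $h$ and assume that all $c_x$ are integers.

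The bimodule complex gives a graded tilting complex $T=\bigoplus_xT_x$ over $B$ whose endomorphism algebra is $A$ with the weight grading, where $T_x$ corresponds to $e_x$. Shifting the grading of each $T_x$ by $c_x$, in the appropriate direction, gives a graded tilting complex whose endomorphism algebra is $A$ with the Koszul grading.
\end{proof}

\section{Construction of the equivalences}\label{secConstr}

\begin{definition}
A pair $(\lambda,\mu)$ of partitions, where $\lambda$ has $n\ge2$ parts, is {\em prime} if all parts of $\mu$ satisfy $0<\mu_i<n$ and if $v_k>0$ for $0<k<n$.
\end{definition}

For a prime pair, $\Gamma(\lambda,\mu)$ is the path $1,\dots,n-1$. The sequence of labels along this path determines $\mu$, and then $\lambda$, by \eqref{eqvw}.

For arbitrary sequences $\lambda,\mu$ of lengths $n,m$, we define the {\em complementary pair} by
\[
\overline\lambda_j=m-\lambda_{n+1-j},\qquad\overline\mu_i=n-\mu_i .
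\]
The rule $\overline M_{ij}=1-M_{i,n+1-j}$ gives a bijection $\cM(\lambda,\mu)\to\cM(\overline\lambda,\overline\mu)$. Assume that $\lambda$ is decreasing. The identity $\min(n-\mu_i,k)=k-\mu_i+\min(\mu_i,n-k)$ then shows that complementation replaces $(v_k,w_k)$ by $(v_{n-k},w_{n-k})$, for $0<k<n$. Consequently, {\em two prime pairs have isomorphic graphs if and only if they are equal or complementary}, up to the order of the parts of $\mu$.

\begin{theorem}\label{factor}
Let $\cB$ be a block of type $A$. There are prime pairs $(\lambda^a,\mu^a)$, whose graphs are the connected components of $\Gamma(\cB)$, such that the algebra of $\cB$ is derived equivalent to
\[
P(\cB):=\bigotimes_aA^{\mu^a}_{\lambda^a}.
\]
The derived equivalence class of $P(\cB)$ depends only on the isomorphism class of $\Gamma(\cB)$.
\end{theorem}

We call these pairs the {\em prime factors} of $\cB$. If there are none, then $P(\cB)=\mC$.

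The proof requires three lemmata, which adapt known techniques. The first applies the uniqueness theorem of Losev and Webster in the manner of \cite{BLW}. The other two are in the spirit of the equivalences of Enright and Shelton \cite{ES} and the row and column removal of Kraft and Procesi \cite{KP}.

\begin{lemma}\label{complement}
We have $A^\mu_\lambda\cong A^{\overline\mu}_{\overline\lambda}$.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. Let $\cC$ be the sum of the categories $\cO^\mu_\lambda$ over all $\lambda$ of length $n$. This is a tensor product categorification of the $\mathfrak{sl}(n)$-module $\bigotimes_i\bigwedge^{\mu_i}\mC^n$, and the $\cO^\mu_\lambda$ are its weight subcategories, see \cite[Sections~2 and~3]{BLW}. Such a categorification is unique up to a strongly equivariant equivalence, see \cite{LW} and \cite[Section~2]{BLW}.

Replace the functors $F_k,E_k$ on $\cC$ by $F_{n-k},E_{n-k}$, and replace the generators $\xi,\tau$ of the quiver Hecke algebra by $-\xi,-\tau$. The relations (QH1)--(QH7) of \cite{BLW} are preserved, so this is again a categorical $\mathfrak{sl}(n)$-action. Relabel the simple objects by $M\mapsto\overline M$. This relabelling intertwines the Chevalley generators with indices $k$ and $n-k$ on the monomial bases. It acts on the $\mathfrak{sl}(n)$-weight of each row by the diagram automorphism. It therefore preserves the partial order on labels, which is defined by dominance of the partial sums of these weights.

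Thus $\cC$ becomes a tensor product categorification of $\bigotimes_i\bigwedge^{\overline\mu_i}\mC^n$, in which $\cO^\mu_\lambda$ has weight $\overline\lambda$. Uniqueness gives the claim.
\end{proof}

\begin{lemma}\label{delete}
Assume that a row or a column consists of zeros in all matrices in $\cM(\lambda,\mu)$, or of ones in all of them. Then deleting it does not change $A^\mu_\lambda$, up to isomorphism.
\end{lemma}

\begin{proof}
Deleting a zero row does not change the category. Deleting a zero column moves the dominant weight within its facet, so a translation functor gives an equivalence, see \cite[Chapter~7]{Humphreys}. The other two cases reduce to these by Lemma~\ref{complement}.
\end{proof}

\begin{lemma}\label{split}
Divide the rows into consecutive groups, so that $\mu$ is the concatenation of $\mu^1,\dots,\mu^s$. Assume that the column sums $\lambda^a$ of the $a$-th group are the same for all $M\in\cM(\lambda,\mu)$, for every $a$. Then $A^\mu_\lambda\cong\bigotimes_aA^{\mu^a}_{\lambda^a}$.
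\end{lemma}

\begin{proof}
We have $\cM(\lambda,\mu)=\prod_a\cM(\lambda^a,\mu^a)$. Let $\fl\oplus\fu$ be the standard parabolic subalgebra with Levi factor $\fl=\bigoplus_a\gl(|\mu^a|)$. The highest weights of the simple modules in $\cO^\mu_\lambda$ are then exactly those of a block $\cC$ of parabolic category $\cO$ for $\fl$, whose algebra is $\bigotimes_aA^{\mu^a}_{\lambda^a}$.

Choose $h$ in the centre of $\fl$ such that $\ad(h)$ has positive eigenvalues on $\fu$. It acts on $\cC$ by a scalar $c$. For $L$ in $\cO^\mu_\lambda$, let $GL$ be the $c$-eigenspace of $h$. As $c$ is the top eigenvalue on each composition factor, $\fu$ annihilates $GL$. The functor $G$ is exact and sends $L(\nu)$ to the simple $\fl$-module with highest weight $\nu$. So $G:\cO^\mu_\lambda\to\cC$ is exact and faithful.

Parabolic induction $\Ind$ is exact and sends standard modules to standard modules. It therefore maps $\cC$ to $\cO^\mu_\lambda$, and it is left adjoint to $G$. The unit $\mathrm{Id}\to G\circ\Ind$ is an isomorphism by the PBW theorem. Hence the counit becomes an isomorphism after applying $G$, and so is an isomorphism.
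\end{proof}

\begin{proof}[Proof of Theorem~\ref{factor}]
By Subsection~\ref{ssO}, it suffices to prove the first assertion for $\cO^\mu_\lambda$, where $\lambda$ and $\mu$ are partitions. The $i$-th row of $M\in\cM(\lambda,\mu)$ has at most $\min(\mu_i,k)$ ones in the first $k$ columns. So $v_k\ge0$, and if $v_k=0$ then every row attains this bound.

Put $v_0=0$ and let $0=k_0<k_1<\dots<k_s=n$ be the zeros of $v$ in $[0,n]$. Let the $a$-th group consist of the rows with $k_{a-1}<\mu_i\le k_a$. Such a row has ones in the columns $j\le k_{a-1}$ and zeros in the columns $j>k_a$. In each column, the entries of at most one group can therefore vary with $M$, so Lemma~\ref{split} applies.

By Lemma~\ref{delete}, we may delete from the $a$-th group the columns outside $(k_{a-1},k_a]$, and then the rows with $\mu_i=k_a$. If $k_a=k_{a-1}+1$, no rows remain and the factor is $\mC$. Otherwise the remaining row and column sums are
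\[
\mu_i-k_{a-1}\quad(k_{a-1}<\mu_i<k_a),\qquad\lambda_j-\#\{i\,|\,\mu_i\ge k_a\}\quad(k_{a-1}<j\le k_a).
\]
Substitution in \eqref{eqvw} shows that this pair has labels $(v_{k_{a-1}+k},w_{k_{a-1}+k})$, for $0<k<k_a-k_{a-1}$. So it is prime, and its graph is the corresponding component of $\Gamma(\lambda,\mu)$.

Prime pairs with isomorphic graphs are equal or complementary. The second assertion thus follows from Lemma~\ref{complement} and Theorem~\ref{quotedO}\eqref{qCM}.
\end{proof}

\section{The classification}\label{secClass}

This section contains the proofs of Theorem~\ref{thmB} and of the following refinement of Theorem~\ref{thmA}.

\begin{theorem}\label{class}
For two blocks $\cB$ and $\cB'$ of type $A$, with Koszul algebras $A$ and $B$, the following conditions are equivalent.
\begin{enumerate}[$($I$)$]
\item\label{c1} The algebras $A$ and $B$ are derived equivalent.
\item\label{c2} The algebras $A$ and $B$ are gradable derived equivalent.
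\item\label{c3} There is a graded algebra isomorphism $\cZ(\wt A)\cong\cZ(\wt B)$ mapping $U_A$ onto $U_B$.
\item\label{c4} The labelled graphs $\Gamma(\cB)$ and $\Gamma(\cB')$ are isomorphic.
\end{enumerate}
\end{theorem}

\subsection{Rigidity of classes of $(0,1)$-matrices}

We identify $m\times n$-matrices with $\mC^m\otimes\mC^n$. We write $\eps_i$ for the standard basis vectors, and $\mC^m_0$ for the space of vectors with coordinate sum zero. Following Ryser \cite{Ryser}, we say that two matrices {\em differ by an interchange} in the rows $i\ne i'$ and the columns $j\ne j'$ if their difference is $\pm(\eps_i-\eps_{i'})\otimes(\eps_j-\eps_{j'})$.

\begin{lemma}\label{prime}
Let $(\lambda,\mu)$ be prime.
\begin{enumerate}[$($i$)$]
\item\label{p1} Each matrix entry takes both values $0$ and $1$ on $\cM(\lambda,\mu)$.
\item\label{p2} For any two rows, there are two matrices in $\cM(\lambda,\mu)$ which differ by an interchange in these rows. The same holds for any two columns.
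\end{enumerate}
\end{lemma}

\begin{proof}
To $M\in\cM(\lambda,\mu)$ we associate a directed graph whose vertices are the rows and the columns. It has an arrow $i\to j$ if $M_{ij}=1$, and an arrow $j\to i$ otherwise. Reversing a directed cycle gives another element of $\cM(\lambda,\mu)$.

We claim that this graph is strongly connected. Otherwise there is a proper non-empty set $\Omega$ of vertices which no arrow enters from outside. Let $J$ be the set of columns outside $\Omega$, and put $k=|J|$. A row in $\Omega$ has ones in all columns of $J$, and a row outside $\Omega$ has all its ones in $J$. Hence $\sum_{j\in J}\lambda_j=\sum_i\min(\mu_i,k)$, so $v_k\le0$ and $k\in\{0,n\}$. If $k=0$, some row lies outside $\Omega$ and has $\mu_i=0$. If $k=n$, some row lies in $\Omega$ and has $\mu_i=n$. Both are excluded, which proves the claim. Every arrow thus lies on a directed cycle, and \eqref{p1} follows.

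Now take two rows $i,i'$ with $\mu_i\le\mu_{i'}$. Among all $M$ and all directed paths $i=x_0\to x_1\to\dots\to x_l=i'$, choose one with $l$ minimal. Suppose that $l>2$. By minimality there is an arrow $x_3\to x_0$. Reversing the cycle on $x_0,x_1,x_2,x_3$ gives a matrix with a shorter path, a contradiction. So $l=2$, and some column $j$ has $M_{ij}=1$ and $M_{i'j}=0$. As $\mu_i\le\mu_{i'}$, some column $j'$ has $M_{ij'}=0$ and $M_{i'j'}=1$. This gives the required interchange. Columns are treated in the same way.
\end{proof}

For a finite family of prime pairs $(\lambda^a,\mu^a)$, with matrices of size $m_a\times n_a$, put
\begin{equation}\label{eqUV}
\cM=\prod_a\cM(\lambda^a,\mu^a),\qquad U=\bigoplus_a\mC^{m_a}_0,\qquad V=\bigoplus_a\mC_0^{n_a}.
\end{equation}
We view the elements of $\cM$ as block diagonal matrices. Their differences lie in $U\otimes V$.

\begin{proposition}\label{rigid}
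Let $(\cM,U,V)$ and $(\cM',U',V')$ come from two families of prime pairs, and take $M_0\in\cM$ and $M_0'\in\cM'$. Assume that there are linear isomorphisms $f:U\to U'$ and $g:V\to V'$ with
\[
(f\otimes g)(\cM-M_0)=\cM'-M_0'.
\]
Then there is a bijection between the two families under which corresponding pairs have isomorphic graphs.
\end{proposition}

\begin{proof}
First we characterise interchanges. We claim that $M,N\in\cM$ differ by an interchange if and only if $M-N$ has rank one and no other unordered pair of elements of $\cM$ has sum $M+N$.

If $M$ and $N$ differ by an interchange, then both members of a pair with sum $M+N$ agree with $M$ outside the four positions involved. The row and column sums force the pair to be $\{M,N\}$. Conversely, if $M-N$ has rank one, then $M-N=\alpha\otimes\beta$ for vectors $\alpha,\beta$ with entries in $\{0,\pm1\}$ and sum zero. Choose indices with $\alpha_i=\beta_j=1$ and $\alpha_{i'}=\beta_{j'}=-1$, and put $E=(\eps_i-\eps_{i'})\otimes(\eps_j-\eps_{j'})$. Then $M-E$ and $N+E$ lie in $\cM$ and have sum $M+N$. They form a different pair unless $M-N=E$. This proves the claim.

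The characterisation is invariant under $f\otimes g$ and under translation. By Lemma~\ref{prime}\eqref{p2}, it follows that $f$ maps the set of {\em root lines} $\mC(\eps_i-\eps_{i'})\subset\mC^{m_a}_0$ bijectively onto the corresponding set in $U'$. The same holds for $g$.

Call two root lines adjacent if their span contains a third one. The root lines in $\mC^m_0$ correspond to the edges of the complete graph on $m$ vertices, and adjacency means having a common vertex. The summands of $U$ are thus spanned by the connected components for adjacency. Hence $f$ maps each summand $\mC^m_0$ of $U$ onto a summand $\mC^m_0$ of $U'$.

On this summand, $f$ is a scalar multiple of a permutation of the coordinates. This is clear for $m=2$. For $m\ge3$, the sets of $m-1$ linearly independent, pairwise adjacent root lines are precisely the stars of the vertices. So $f$ permutes the stars, and after composition with a permutation it fixes each star. It then fixes each root line, as this is the intersection of two stars. Its eigenvalues on adjacent lines agree, because their span contains three eigenlines. So the composition is a scalar. The same applies to $g$.

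Every interchange lies in a single diagonal block, so $f$ and $g$ induce the same bijection $a\mapsto b$ between the two families. Consider the matrices in $\cM$ which agree with $M_0$ outside the block $a$. After permuting rows and columns, we find
\[
\cM(\lambda'^b,\mu'^b)=c\,\cM(\lambda^a,\mu^a)+C
\]
for a scalar $c$ and a matrix $C$. By Lemma~\ref{prime}\eqref{p1}, we have $\{C_{ij},c+C_{ij}\}=\{0,1\}$ for all $i,j$. So either $c=1$ and $C=0$, or $c=-1$ and all entries of $C$ are $1$. The two pairs are accordingly equal or complementary, up to the order of the parts.
\end{proof}

\subsection{The deformed centre of a product of prime factors}

\begin{proposition}\label{centreP}
Let $P=\bigotimes_aA^{\mu^a}_{\lambda^a}$ for a family of prime pairs, and let $\cM,U,V$ be as in \eqref{eqUV}. There are identifications
\[
U_P=U,\qquad\cZ(\wt P)_2/U_P=V^\ast,
\]
and a bijection $\cM\to X_P$, $M\mapsto\chi_M$, such that the map $\chi_M-\chi_N$ in \eqref{eqdiff} is $M-N\in U\otimes V=\Hom(V^\ast,U)$. In particular, $P$ satisfies the assumptions of Theorem~\ref{criterion}.
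\end{proposition}

\begin{proof}
First take a single prime pair, so that $\cZ(\wt P)=H^\ast_{\mT}(Y)$ by Theorem~\ref{quotedSp}. A subspace of $\mC^N$ which is stable under $e$ and the torus is determined by the dimensions of its intersections with the Jordan blocks. The fixed points in $Y$ thus correspond to the matrices $M\in\cM$, where $M_{ij}$ is the multiplicity of the weight $\eps_i$ in $F_j/F_{j-1}$. Let $\chi_M$ be the restriction to the fixed point $M$. Since $Y$ has no odd cohomology, $H^\ast_{\mT}(Y)$ is free over $S(U_P)$ with reduction $H^\ast(Y)$. By the localisation theorem, $\bigcap_M\ker\chi_M=0$.

Fix $M_0\in\cM$ and twist the line bundle $\det(F_j/F_{j-1})$ by the inverse of its weight at $M_0$. As $Y$ is connected, the result is $\mT$-equivariant. Its first Chern class $z_j$ restricts at $M$ to the $j$-th column of $M-M_0$. These columns lie in $U_P=\mathrm{Lie}(\mT)^\ast$, and they span $\mC^m_0$ by Lemma~\ref{prime}\eqref{p2}. Scalar matrices act trivially on $Y$, so $U_P=\mC_0^m$.

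The $z_j$ span $\cZ(\wt P)_2/U_P$, by Theorem~\ref{quotedSp}. For $b\in\mC^n$, the class $\sum_jb_jz_j$ lies in $U_P$ if and only if $(M-M_0)b=0$ for all $M$. By Lemma~\ref{prime}\eqref{p2}, this means that all $b_j$ are equal. Hence $\cZ(\wt P)_2/U_P=(\mC^n_0)^\ast$ and $\chi_M-\chi_N=M-N$.

Now let $A$ and $B$ be indecomposable Koszul algebras without loops. Then $A\otimes B$ is Koszul, and its quadratic dual is the bigraded algebra $A^!\otimes B^!$, with the Koszul sign rule. Since there are no loops, its centre vanishes in bidegree $(1,1)$. By indecomposability, its centre is $\cZ(A^!)_2\otimes1$ in bidegree $(2,0)$ and $1\otimes\cZ(B^!)_2$ in bidegree $(0,2)$. So $U_{A\otimes B}=U_A\oplus U_B$, and the presentation in Subsection~\ref{ssDef} shows that the universal deformation of $A\otimes B$ is $\wt A\otimes\wt B$.

For a general family, $\cZ(\wt P)$ is therefore the tensor product of the deformed centres of the factors. This yields the two identifications and elements $\chi_M\in X_P$, for $M\in\cM$, with $\chi_M-\chi_N=M-N$ and $\bigcap_M\ker\chi_M=0$. In particular the $\chi_M$ are distinct. The kernel of any $\chi\in X_P$ is a prime ideal, so it contains some $\ker\chi_M$. Then $\chi=\chi_M$, by $S(U_P)$-linearity.

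Finally, $P$ is indecomposable and quasi-hereditary, with $|\cM|$ simple modules. Assumption \eqref{ha} of Theorem~\ref{criterion} follows from the above and Theorem~\ref{quotedO}\eqref{qBr}. Assumption \eqref{hb} follows from Lemma~\ref{prime}\eqref{p2}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $A$ be the algebra of the block $\cB$, and let $B$ be a quadratic algebra derived equivalent to $A$. By Theorem~\ref{factor}, both are derived equivalent to $P(\cB)$. By Proposition~\ref{centreP} and Theorem~\ref{criterion}, both are gradable derived equivalent to $P(\cB)$, and hence to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Condition \eqref{c1} implies \eqref{c2} by Theorem~\ref{thmB}, and \eqref{c2} implies \eqref{c3} by Theorem~\ref{thmC}. Condition \eqref{c4} implies \eqref{c1} by Theorem~\ref{factor}.

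Assume \eqref{c3}. We have just seen that $A$ and $B$ are gradable derived equivalent to $P=P(\cB)$ and $P'=P(\cB')$, respectively. By Theorem~\ref{thmC}, there is an isomorphism $\Phi:\cZ(\wt P)\to\cZ(\wt{P'})$ of graded algebras which restricts to an isomorphism $f:U_P\to U_{P'}$. It induces the bijection $X_P\to X_{P'}$ given by $\chi\mapsto S(f)\circ\chi\circ\Phi^{-1}$.

Let $g$ be the inverse transpose of the map $\cZ(\wt P)_2/U_P\to\cZ(\wt{P'})_2/U_{P'}$ induced by $\Phi$. By Proposition~\ref{centreP}, the maps $f$ and $g$ satisfy the assumption of Proposition~\ref{rigid}, for any $M_0$ and $M_0'$ which correspond under this bijection. The graphs of the prime factors of $\cB$ and $\cB'$ can thus be matched, which is \eqref{c4}.
\end{proof}

\section{Special cases and examples}\label{secEx}

\subsection{Ordinary blocks and regular parabolic blocks}

Take $\mu=(1^N)$ and let $\lambda$ have $n$ parts. If $n=1$, the graph is empty and $A^\mu_\lambda=\mC$. Otherwise the graph is a path with $w=(N,0,\dots,0)$ and $v_k=\lambda_{k+1}+\dots+\lambda_n$. Its isomorphism class determines $N$ and $\lambda$. So the criterion of \cite[Theorem~B]{CM} holds for arbitrary derived equivalences. In that criterion, factors of the integral Weyl group which lie in the stabiliser have to be disregarded, as they correspond to $n=1$.

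Now take $\lambda=(1^N)$ and let $\mu$ have $m\ge2$ parts. This pair is prime. Its complement has $\overline\lambda=((m-1)^N)$, which is regular only for $m=2$, and in that case $\overline\mu$ is a permutation of $\mu$. Hence two non-semisimple principal blocks of parabolic category $\cO$, for $\gl(N)$ and $\gl(N')$, are derived equivalent only if $N=N'$ and the Levi factors are conjugate. This is the converse of Khovanov's result in \cite{Khovanov}.

\subsection{Equivalent blocks with non-conjugate Levi factors}

For $\gl(10)$, take $\lambda=(2^5)$. We have
\begin{align*}
\mu&=(4,2,2,2):& v&=(2,4,3,2),& w&=(0,3,0,1),\\
\mu&=(3,3,3,1):& v&=(2,3,4,2),& w&=(1,0,3,0).
\end{align*}
The two graphs are mirror images, so the blocks are derived equivalent. The converse of \cite[Theorem~C]{CM} therefore fails even for prime pairs.

\subsection{Inequivalent blocks whose centres have the same Hilbert series}

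Consider the prime pairs
\begin{align*}
\lambda&=(1^6),&\mu&=(4,2):& v&=(1,2,2,2,1),\\
\lambda&=(2^3,1^3),&\mu&=(5,3,1):& v&=(1,1,1,1,1).
\end{align*}
Both blocks have $15$ simple modules. Their centres are the cohomology algebras of connected Spaltenstein varieties of dimension $2$, see \cite{BO}. The second Betti number is $n-1=5$ in both cases, by Proposition~\ref{centreP}. So both centres have Hilbert series $1+5z^2+9z^4$. By Theorem~\ref{thmA}, the blocks are not derived equivalent.

\subsection{Remaining questions}

For ordinary blocks of type $A$, the graded centre itself is a complete invariant, by \cite[Theorem~7.1]{CM} and Theorem~\ref{thmB}. For parabolic blocks, we have not decided whether the deformed centre in Theorem~\ref{class}\eqref{c3} can be replaced by the centre. We also do not know whether \eqref{c1}, \eqref{c2} and \eqref{c3} are equivalent for parabolic blocks of arbitrary type. Theorem~\ref{thmC} shows that \eqref{c2} always implies \eqref{c3}.

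\begin{thebibliography}{BLPPW}

\bibitem[Ba]{Back} E.~Backelin. Koszul duality for parabolic and singular category $\cO$. Represent. Theory {\bf 3} (1999), 139--152.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel. Koszul duality patterns in representation theory. J. Amer. Math. Soc. {\bf 9} (1996), 473--527.

\bibitem[BLPPW]{BLPPW} T.~Braden, A.~Licata, C.~Phan, N.~Proudfoot, B.~Webster. Localization algebras and deformations of Koszul algebras. Selecta Math. {\bf 17} (2011), 533--572.

\bibitem[BG]{BG} A.~Braverman, D.~Gaitsgory. Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type. J. Algebra {\bf 181} (1996), 315--328.

\bibitem[Br]{Brundan} J.~Brundan. Centers of degenerate cyclotomic Hecke algebras and parabolic category $\cO$. Represent. Theory {\bf 12} (2008), 236--259.

\bibitem[BLW]{BLW} J.~Brundan, I.~Losev, B.~Webster. Tensor product categorifications and the super Kazhdan--Lusztig conjecture. Int. Math. Res. Not. (2017), 6329--6410.

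\bibitem[BO]{BO} J.~Brundan, V.~Ostrik. Cohomology of Spaltenstein varieties. Transform. Groups {\bf 16} (2011), 619--648.

\bibitem[CR]{CR} J.~Chuang, R.~Rouquier. Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification. Ann. of Math. {\bf 167} (2008), 245--298.

\bibitem[Co]{Co} K.~Coulembier. The classification of blocks in BGG category $\cO$. Math. Z. {\bf 295} (2020), 821--837.

\bibitem[CM1]{CM} K.~Coulembier, V.~Mazorchuk. Dualities and derived equivalences for category $\cO$. arXiv:1506.08590.

\bibitem[CM2]{CM2} K.~Coulembier, V.~Mazorchuk. The $G$-centre and gradable derived equivalences. arXiv:1703.02623.

\bibitem[ES]{ES} T.~Enright, B.~Shelton. Categories of highest weight modules: applications to classical Hermitian symmetric pairs. Mem. Amer. Math. Soc. {\bf 67} (1987), no.~367.

\bibitem[GM]{GM} M.~Goresky, R.~MacPherson. On the spectrum of the equivariant cohomology ring. Canad. J. Math. {\bf 62} (2010), 262--283.

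\bibitem[Hu]{Humphreys} J.~Humphreys. Representations of semisimple Lie algebras in the BGG category $\cO$. Graduate Studies in Mathematics {\bf 94}, Amer. Math. Soc., 2008.

\bibitem[Ig]{Igusa} K.~Igusa. Notes on the no loops conjecture. J. Pure Appl. Algebra {\bf 69} (1990), 161--176.

\bibitem[Ke]{Keller} B.~Keller. Deriving DG categories. Ann. Sci. \'Ecole Norm. Sup. {\bf 27} (1994), 63--102.

\bibitem[Kh]{Khovanov} M.~Khovanov. Crossingless matchings and the cohomology of $(n,n)$ Springer varieties. Commun. Contemp. Math. {\bf 6} (2004), 561--577.

\bibitem[KP]{KP} H.~Kraft, C.~Procesi. Minimal singularities in $GL_n$. Invent. Math. {\bf 62} (1981), 503--515.

\bibitem[LW]{LW} I.~Losev, B.~Webster. On uniqueness of tensor products of irreducible categorifications. Selecta Math. {\bf 21} (2015), 345--377.

\bibitem[Ma]{Maffei} A.~Maffei. Quiver varieties of type $A$. Comment. Math. Helv. {\bf 80} (2005), 1--27.

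\bibitem[Ri1]{Rickard1} J.~Rickard. Morita theory for derived categories. J. London Math. Soc. {\bf 39} (1989), 436--456.

\bibitem[Ri2]{Rickard2} J.~Rickard. Derived equivalences as derived functors. J. London Math. Soc. {\bf 43} (1991), 37--48.

\bibitem[Ri3]{Rickard3} J.~Rickard. Lifting theorems for tilting complexes. J. Algebra {\bf 142} (1991), 383--393.

\bibitem[Ro1]{Rouquier1} R.~Rouquier. Derived equivalences and finite dimensional algebras. Proceedings of the ICM (Madrid, 2006), Vol.~II, 191--221.

\bibitem[Ro2]{Rouquier2} R.~Rouquier. Automorphismes, graduations et cat\'egories triangul\'ees. J. Inst. Math. Jussieu {\bf 10} (2011), 713--751.

\bibitem[Ry]{Ryser} H.~Ryser. Combinatorial properties of matrices of zeros and ones. Canad. J. Math. {\bf 9} (1957), 371--377.

\bibitem[So]{Soergel} W.~Soergel. Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe. J. Amer. Math. Soc. {\bf 3} (1990), 421--445.

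\end{thebibliography}

\end{document}
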